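\documentclass[titlepage,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}

\title{Listing strong orientations in constant time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong orientations of a graph with $m$ edges can be listed in time $O(m)$ each, and its $k$-arc-connected orientations in amortized time $O(m^2)$ each. We show that expected constant amortized time is enough for strong orientations. For each fixed $k$, it is also enough for the $k$-arc-connected orientations of a $(2k+1)$-edge-connected graph. The proof depends on a sharp structural bound: such an orientation, on $n$ vertices, has at most $k(n-1)$ arcs whose deletion destroys $k$-arc-connectivity.
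\end{abstract}

\section{Introduction}

How quickly can we run through all the strong orientations of a graph? More generally, a digraph is {\em $k$-arc-connected} if at least $k$ arcs leave every nonempty proper subset of its vertex set, and {\em strong} means $1$-arc-connected. Robbins~\cite{robbins} for $k=1$, and Nash-Williams~\cite{nw} in general, showed that a graph has a $k$-arc-connected orientation if and only if it is $2k$-edge-connected. We want to list all these orientations.

Conte, Grossi, Marino, Rizzi and Versari~\cite{conte} list the strong orientations of a graph with $m$ edges in time $O(m)$ each. Blind, Knauer and Valicov~\cite{bkv} list the $k$-arc-connected orientations in amortized time $O(m^2)$ each. As far as we know, these are the best bounds to date.

Printing an orientation takes $m$ steps, so to do better we use the usual convention of combinatorial generation. The algorithm maintains an array containing a direction for each edge, and announces when the array holds the next orientation. Every change to the array counts towards the running time. We will prove:

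\begin{thm}\label{main}
For each fixed $k\ge1$ there is a randomized algorithm that, given a $(2k+1)$-edge-connected graph, lists each of its $k$-arc-connected orientations exactly once. It uses polynomial space, and its expected running time is $O(N)$, where $N$ is the number of these orientations.
\end{thm}

The list is always correct; only its order and the running time depend on the random choices. The time bound is evidently optimal, and so is the hypothesis. In a $2k$-edge-connected graph, every two $k$-arc-connected orientations may differ on arbitrarily many edges. When $k=1$ we can overcome this by storing the orientation differently, and so handle all graphs:

\begin{thm}\label{strong}
After polynomial-time preprocessing, the $N$ strong orientations of a $2$-edge-connected graph can be listed in expected time $O(N)$ and polynomial space. Each is presented in a form from which the direction of any given edge can be read in constant time.
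\end{thm}

Both results come from a fact about deleting arcs. An arc $a$ of a $k$-arc-connected digraph $D$ is {\em critical} if $D\setminus a$ is not $k$-arc-connected. There can be $2k(n-1)$ critical arcs in a digraph with $n$ vertices: replace each edge of a tree by $k$ arcs in each direction. One extra unit of connectivity in the underlying graph halves this number.

\begin{thm}\label{critical}
Every $k$-arc-connected orientation of a $(2k+1)$-edge-connected graph with $n$ vertices has at most $k(n-1)$ critical arcs.
\end{thm}

This is sharp for all $k$ and $n$, as we see by replacing each edge of a tree by $k$ arcs in one direction and $k+1$ in the other. The case $k=1$ follows from a lemma of Bartell and Seymour~\cite[2.1]{bs}, who showed that the critical arcs then form a forest. They compare the numbers of directed cycles through different arcs; for general $k$ we will count over a family of cuts.

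Our algorithm directs the edges one at a time, backtracking when no completion exists, like the first algorithm of~\cite{bkv}. It also shrinks the instance as the recursion deepens, so that the many cheap calls near the bottom pay for the expensive ones near the top. That is a familiar principle in enumeration (see Uno~\cite{uno}). The difficulty is to ensure that the recursion keeps branching near the bottom. We use \ref{critical} to show that it does, if the edges are taken in random order.

Graphs and digraphs here are finite, and may have parallel edges and loops. A loop is considered to have two directions. A graph with one vertex is $k$-edge-connected for all $k$. We write $d^+(X)$ and $d^-(X)$ for the numbers of arcs leaving and entering a set $X$ of vertices. Running times refer to a random access machine with words of logarithmic length.

In section \ref{sec:critical} we prove \ref{critical}, and deduce that a constant fraction of the arcs can be deleted simultaneously. Section \ref{sec:compress} shows how to replace the arcs already directed by a small digraph. We combine these to prove \ref{main} in section \ref{sec:algorithm}, and in section \ref{sec:small} we turn to graphs with $2k$-edge cuts and prove \ref{strong}.

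\section{Critical arcs}\label{sec:critical}

Two subsets $X,Y$ of a set $V$ {\em cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are all nonempty. We need the tree representation of Edmonds and Giles~\cite{eg} (see also~\cite[Chapter 13]{schrijver}):

\begin{thm}\label{tree}
Let $\mathcal F$ be a family of subsets of $V$, no two of which cross. Then there are an oriented tree $T$, a map $\phi:V\to V(T)$, and a bijection $f\mapsto X_f$ from the arcs of $T$ to $\mathcal F$, such that $X_f$ is the set of all $v\in V$ for which $\phi(v)$ lies in the component of $T\setminus f$ containing the tail of $f$.
\end{thm}

With this we can establish \ref{critical}, in the following form:

\begin{thm}\label{critical2}
Let $D$ be a $k$-arc-connected orientation of a $(2k+1)$-edge-connected graph with $n$ vertices and $m$ edges. Then at most $k(n-1)$ arcs of $D$ are critical, and at least $m/(2k+1)$ are not.
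\end{thm}
\Proof
If $n=1$ then no arc is critical, so we assume that $n\ge2$. Every vertex has degree at least $2k+1$, and so $kn\le 2km/(2k+1)$. Hence it suffices to prove the first assertion.

Let $V=V(D)$, and say $X\subseteq V$ is {\em tight} if $d^+(X)=k$. Every tight set $X$ is nonempty and different from $V$, and satisfies $d^-(X)\ge k+1$. An arc is critical if and only if it leaves a tight set. Choose a family $\mathcal F$ of tight sets such that every critical arc leaves one of them, with $\sum_{X\in\mathcal F}|X|\,|V\setminus X|$ minimum.

\step{1}{No two members of $\mathcal F$ cross.}
Suppose that $X,Y\in\mathcal F$ cross, and let $r$ be the number of arcs between $X\setminus Y$ and $Y\setminus X$, in either direction. Then
$$2k=d^+(X)+d^+(Y)=d^+(X\cap Y)+d^+(X\cup Y)+r.$$
The first two terms on the right are each at least $k$. So $X\cap Y$ and $X\cup Y$ are tight, and $r=0$. It follows that every arc leaving $X$ or $Y$ leaves $X\cap Y$ or $X\cup Y$, and we may replace $X,Y$ by these two sets. This decreases the sum, since $x(n-x)$ is a strictly concave function of $x$, a contradiction. This proves (1).

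\medskip
Take $T$ and $\phi$ as in \ref{tree}. For each arc $a=uv$ of $D$, let $P_a$ be the path of $T$ from $\phi(u)$ to $\phi(v)$, and let $c(a)$ be the number of arcs that it traverses forwards. Now $a$ leaves $X_f$ if and only if $P_a$ traverses $f$ forwards. Thus $a$ is critical if and only if $c(a)\ge1$, and
$$\sum_a c(a)=k(|V(T)|-1).$$
Say that $a$ {\em passes} $t\in V(T)$ if $t$ is an internal vertex of $P_a$, and $P_a$ traverses both its arcs at $t$ forwards. A critical arc $a$ passes at most $c(a)-1$ vertices, and other arcs pass none. Let $Z=V(T)\setminus\phi(V)$.

\step{2}{Every $t\in Z$ is passed by at least $k$ arcs.}
The preimages of the components of $T\setminus t$ form a partition of $V$, with one part for each arc of $T$ incident with $t$. If that arc has head $t$, the part $X$ is tight, and so $d^+(X)<d^-(X)$. If it has tail $t$, the complement of $X$ is tight, and so $d^+(X)>d^-(X)$. Since the numbers $d^+(X)-d^-(X)$ sum to zero over the partition, there are parts of both kinds. Therefore at least $k$ arcs leave the union of the parts of the first kind. Each of them enters a part of the second kind, and so passes $t$. This proves (2).

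\medskip
By (2), the sum of $c(a)-1$ over the critical arcs is at least $k|Z|$. Consequently the number of critical arcs is at most
$$k(|V(T)|-1)-k|Z|=k(|\phi(V)|-1)\le k(n-1).$$
This proves \ref{critical2}.~\bbox

Arcs that can be deleted separately cannot always be deleted together. Bang-Jensen et al.~\cite{bj} showed that if there are many of the former then there are many of the latter. We need a linear bound, and will obtain it from the following consequence of Edmonds' theorem on disjoint branchings (see~\cite[Chapter 53]{schrijver}).

\begin{thm}\label{polytope}
Let $D$ be a digraph, let $s\in V(D)$, and let $k\ge1$ be an integer. Consider the vectors $x\in[0,1]^{E(D)}$ such that, for every nonempty $X\subseteq V(D)\setminus\{s\}$, the sum of $x$ over the arcs entering $X$ is at least $k$. These form a polytope with integral vertices.
\end{thm}

For the remainder of the paper, let
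$$\gamma=\frac{1}{(2k+1)(k+1)^2}.$$

\begin{thm}\label{free}
Let $D$ be a $k$-arc-connected orientation of a $(2k+1)$-edge-connected graph with $m$ edges. Then there is a set $F$ of at least $\gamma m$ arcs such that $D\setminus F$ is $k$-arc-connected.
\end{thm}
\Proof
Choose $s\in V(D)$, and let $R$ be any set of arcs that are not critical. Define $x(a)=k/(k+1)$ for $a\in R$, and $x(a)=1$ otherwise. If an arc of $R$ enters a set $X$, then $d^-(X)\ge k+1$; and so $x$ belongs to the polytope of \ref{polytope}. Take a vertex of this polytope with minimum sum over $R$, and let $R'$ be the set of arcs in $R$ on which it is zero. Then $|R'|\ge|R|/(k+1)$, and at least $k$ arcs of $D\setminus R'$ enter each nonempty subset of $V(D)\setminus\{s\}$.

Apply this with $R$ the set of all arcs that are not critical. Then apply it to the resulting set $R'$, in the digraph obtained by reversing all arcs of $D$. We obtain $F\subseteq R'$ with $|F|\ge|R|/(k+1)^2$, such that every nonempty subset of $V(D)\setminus\{s\}$ is both entered and left by at least $k$ arcs of $D\setminus F$. So $D\setminus F$ is $k$-arc-connected, and $|F|\ge\gamma m$ by \ref{critical2}. This proves \ref{free}.~\bbox

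\section{Compressing the directed part}\label{sec:compress}

A {\em mixed graph} is a pair $(H,J)$, where $H$ is a digraph and $J$ is a set of undirected edges with ends in $V(H)$. A {\em completion} of $(H,J)$ is an orientation of $J$ whose addition to $H$ gives a $k$-arc-connected digraph. Finding a completion is a submodular flow problem, and by Frank's algorithm~\cite{frank} (see also~\cite[Chapters 60 and 61]{schrijver}) we have:

\begin{thm}\label{test}
One can decide in polynomial time whether a mixed graph has a completion.
\end{thm}

When $J$ is small, we cannot afford to look at all of $H$. The next result replaces $H$ by a digraph of size bounded in terms of $|J|$ and $k$. It is an elementary relative of the cut-covering theorems of Kratsch and Wahlstr\"om~\cite{kw}. We give a proof because we need the construction to be free of error.

\begin{thm}\label{compress}
Let $(H,J)$ be a mixed graph that has a completion, with $|J|=j\ge1$, and let $q=3k(2j+1)^{2k}$. In time polynomial in $q$ and the size of $H$, one can construct a mixed graph $(H',J)$ with the same completions, such that $H'$ has at most $q$ vertices and at most $(k+1)q^2$ arcs.
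\end{thm}
\Proof
Let $S$ be the set of ends of edges in $J$. We will call some arcs of $H$ {\em thick}, and give them capacity $k$; the others are {\em thin}, with capacity one. Initially all are thin. The {\em capacity} of a set of vertices is the total capacity of the arcs leaving it.

A {\em pair} means an ordered pair $(P,Q)$ of disjoint nonempty subsets of $S$. It is {\em small} if $|P|,|Q|\le k$, so there are at most $(2j+1)^{2k}$ small pairs. Let $\lambda(P,Q)$ be the minimum of $k$ and the capacities of all sets that include $P$ and are disjoint from $Q$.

Examine the arcs of $H$ in turn, and make an arc thick if this does not change $\lambda(P,Q)$ for any small pair. Each such decision takes at most $q$ maximum flow computations.

\step{1}{The process does not change $\lambda(P,Q)$ for any pair $(P,Q)$.}
At any stage there is an integral flow from $P$ to $Q$ of value $\lambda(P,Q)$, and we may take it to be a sum of at most $k$ paths. Considering the ends of these paths, we see that $\lambda(P,Q)$ is the maximum of $\lambda(P',Q')$ over the small pairs with $P'\subseteq P$ and $Q'\subseteq Q$. These values do not change. This proves (1).

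\step{2}{At the end there are at most $k(2j+1)^{2k}$ thin arcs.}
For each small pair with $\lambda(P,Q)<k$, choose a set $X(P,Q)$, including $P$ and disjoint from $Q$, whose final capacity is $\lambda(P,Q)$. Let $a$ be an arc that remains thin. When it was examined, making it thick would have increased $\lambda(P,Q)$ for some small pair, and in particular $\lambda(P,Q)<k$. Capacities never decrease, so at that time $X(P,Q)$ had capacity at most $\lambda(P,Q)$. Hence $a$ leaves $X(P,Q)$. Fewer than $k$ arcs leave each of the chosen sets, and this proves (2).

\medskip
Let $W$ consist of $S$ and the ends of the thin arcs; thus $|W|\le q$. Let $H'$ have vertex set $W$, and contain all the thin arcs. In addition, for distinct $u,v\in W$, let $H'$ have $k$ parallel arcs from $u$ to $v$ whenever $H$ has a directed path of thick arcs from $u$ to $v$. Then $H'$ has at most $(k+1)q^2$ arcs.

\step{3}{Let $Y\subseteq W$ and $0\le r<k$. Exactly $r$ arcs of $H'$ leave $Y$ if and only if there exists $X\subseteq V(H)$, with final capacity $r$, such that $X\cap W=Y$.}
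If $X$ exists, no thick arc leaves it. So the arcs of $H'$ leaving $Y$ are precisely the thin arcs leaving $X$. Conversely, if exactly $r$ arcs of $H'$ leave $Y$, there is no directed path of thick arcs from $Y$ to $W\setminus Y$. We may then take $X$ to be the set of vertices reachable from $Y$ by such paths, including $Y$ itself. This proves (3).

\medskip
It remains to compare the completions. Fix an orientation of $J$, and for $P\subseteq S$ let $p(P)$ be the number of its arcs that leave $P$.

Suppose that it is not a completion of $(H',J)$. Then some nonempty proper subset $Y$ of $W$ is left by exactly $r$ arcs of $H'$, where $r+p(Y\cap S)<k$. The set $X$ given by (3) is a nonempty proper subset of $V(H)$, it is left by at most $r$ arcs of $H$, and $X\cap S=Y\cap S$. So the orientation is not a completion of $(H,J)$.

Now suppose that it is not a completion of $(H,J)$. Choose a nonempty proper subset $X$ of $V(H)$ with $d_H^+(X)+p(P)<k$, where $P=X\cap S$. Since $(H,J)$ has some completion, an edge of $J$ has exactly one end in $X$, and so $(P,S\setminus P)$ is a pair. Initially $\lambda(P,S\setminus P)+p(P)<k$, and by (1) this still holds at the end. By (3), there exists $Y\subseteq W$ with $Y\cap S=P$ that is left by exactly $\lambda(P,S\setminus P)$ arcs of $H'$. So the orientation is not a completion of $(H',J)$. This proves \ref{compress}.~\bbox

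\section{The algorithm}\label{sec:algorithm}

We are ready for \ref{main}, which we prove with a bound on the constant:

\begin{thm}\label{main2}
The $N$ $k$-arc-connected orientations of a $(2k+1)$-edge-connected graph $G$ can be listed, each exactly once, in expected time $(k+1)^{O(k)}N$. For fixed $k$ the space used is polynomial in the size of $G$.
\end{thm}
\Proof
We may assume that $G$ has $m\ge1$ edges. Let $\mathcal D$ be the set of its $k$-arc-connected orientations; this is nonempty, by Nash-Williams' theorem. Choose an ordering $e_1,\ldots,e_m$ of the edges uniformly at random, and for $0\le j\le m$ let $J_j=\{e_1,\ldots,e_j\}$. Say that two members of $\mathcal D$ lie in the same {\em $j$-block} if they agree on $e_{j+1},\ldots,e_m$, and let $b_j$ be the number of $j$-blocks.

We define a recursive procedure $\mathrm{List}(j,H)$. If $j=0$, it announces the orientation in the array. Otherwise it does the following for each of the two directions of $e_j$:
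\begin{itemize}
\item Let $H^+$ be obtained from $H$ by adding $e_j$ with this direction. Use \ref{test} to decide whether $(H^+,J_{j-1})$ has a completion; if not, abandon this direction.
\item Write the direction of $e_j$ in the array.
\item If $j\ge2$, apply \ref{compress} to $(H^+,J_{j-1})$ to obtain $H'$; and if $j=1$, let $H'=H^+$. Call $\mathrm{List}(j-1,H')$.
\end{itemize}
We start by calling $\mathrm{List}(m,H_0)$, where $H_0$ has vertex set $V(G)$ and no arcs. The first argument of a call is its {\em level}.

\step{1}{There is exactly one call at level $j$ for each $j$-block, and no other. In particular, each member of $\mathcal D$ is announced exactly once.}
We claim that when $\mathrm{List}(j,H)$ is called, $(H,J_j)$ has a completion; and that its completions are exactly the orientations of $J_j$ that, with the directions of $e_{j+1},\ldots,e_m$ in the array, give members of $\mathcal D$. This is true for the first call, and by \ref{compress} it passes from each call to those that it makes. Hence a direction of $e_j$ is pursued if and only if some member of $\mathcal D$ agrees with it and with the current directions of $e_{j+1},\ldots,e_m$. This proves (1).

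\step{2}{There is an absolute constant $c$ such that a call at level $j$ takes time at most $(j+2)^{ck}$, not counting the calls that it makes.}
This is clear if $j=0$. If $1\le j<m$, the digraph $H$ was produced by \ref{compress}, and so has size $(j+2)^{O(k)}$. The same is true if $j=m$, because $|V(G)|\le2m$. Now \ref{test} and \ref{compress} are each applied at most twice, and this proves (2).

\step{3}{For $0\le j\le m$, the expected value of $b_j$ is at most $(1-\gamma/2)^jN$.}
For each $D\in\mathcal D$, fix a set $F_D$ as in \ref{free}, independently of the ordering. (These sets are only used in the analysis.) Reversing any subset of $F_D$ in $D$ gives a member of $\mathcal D$, so the $j$-block containing $D$ has at least $2^{|F_D\cap J_j|}$ members. Since $b_j$ is the sum, over all $D\in\mathcal D$, of the reciprocal of the size of the $j$-block containing $D$, it follows that
$$b_j\le\sum_{D\in\mathcal D}2^{-|F_D\cap J_j|}.$$
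Fix $D$, and let $w(e)=1/2$ for $e\in F_D$, and $w(e)=1$ for the other edges. The set $J_j$ is uniformly distributed among the sets of $j$ edges. By Maclaurin's inequality,
$$\mathbb E\left(2^{-|F_D\cap J_j|}\right)
=\binom mj^{-1}\sum_{|J|=j}\ \prod_{e\in J}w(e)
\le\left(\frac1m\sum_{e}w(e)\right)^j
\le(1-\gamma/2)^j.$$
Summing over $D$ proves (3).

\medskip
Reading $G$ and choosing the ordering take expected time $O(m)$, which we charge to the first call. By (1), (2) and (3), the expected running time is at most a constant times
$$N\sum_{j\ge0}(j+2)^{ck}e^{-\gamma j/2}.$$
The maximum of $x^{ck}e^{-\gamma x/4}$ over $x\ge0$ is at most $(4ck/\gamma)^{ck}$, and $\sum_{j\ge0}e^{-\gamma j/4}=O(1/\gamma)$. Since $1/\gamma\le2(k+1)^3$, the displayed sum is $(k+1)^{O(k)}$.

Finally, at most $m+1$ calls are active at once, so the space bound follows from (2). This proves \ref{main2}.~\bbox

\section{Graphs with small cuts}\label{sec:small}

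Let us see why $2k+1$ cannot be replaced by $2k$ in \ref{main}. There are $2k$-regular, $2k$-edge-connected graphs of arbitrarily large girth. For instance, we can take connected $2k$-regular Cayley graphs of large girth, since a connected vertex-transitive simple graph has edge-connectivity equal to its degree~\cite{mader}. In a $k$-arc-connected orientation of such a graph, every vertex has out-degree $k$. So the edges on which two of these orientations differ include a cycle, and the number of changes to the array between consecutive outputs is at least the girth.

When $k=1$, we can avoid this cost by identifying in advance the edges that must be reversed together. In a $2$-edge-connected graph, two edges are {\em in series} if they are equal or form an edge cut. This is an equivalence relation, and its classes, the {\em series classes}, can be found in polynomial time. We need the following standard fact.

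\begin{thm}\label{series}
Let $G$ be $2$-edge-connected, and let $G'$ be obtained by contracting all but one edge of each series class. Then $G'$ is $3$-edge-connected, and contraction gives a bijection from the strong orientations of $G$ to those of $G'$. On each series class, two strong orientations of $G$ agree either everywhere or nowhere.
\end{thm}
\Proof
The edge cuts of $G'$ are the edge cuts of $G$ containing no contracted edge, so none has fewer than three edges. In a strong orientation, the two edges of a two-edge cut cross it in opposite directions. This gives the last assertion. Since contraction preserves strong connectivity, it also shows that we have an injection.

A connected digraph is strong if and only if it has a circulation that is positive on every arc. Take such a circulation for a strong orientation of $G'$. It extends to a real-valued circulation on $G$, by sending the excess at each vertex along a spanning tree of the contracted component containing it. Edges in series carry the same absolute value, so no edge carries zero. Directing each edge so that its value is positive gives a strong orientation of $G$ that contracts to the given one. This proves \ref{series}.~\bbox

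\noindent{\bf Proof of \ref{strong}.}\ \
Find the series classes of $G$, the graph $G'$ of \ref{series}, and one strong orientation $D_0$ of $G$. For each edge of $G$, record which edge of its class survives in $G'$. Now run the algorithm of \ref{main2} on $G'$, with $k=1$. By \ref{series}, its outputs correspond bijectively to the strong orientations of $G$. An edge has the same direction as in $D_0$ if and only if the surviving edge of its class does, and so its direction can be read in constant time. This proves \ref{strong}.~\bbox

We leave two questions open. The first is whether \ref{strong} has an analogue for $2k$-edge-connected graphs when $k\ge2$; for graphs with a $2k$-edge cut, we have not improved the bound of~\cite{bkv}. The second is whether the random ordering in \ref{main2} can be replaced by a deterministic one.

\end{document}
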